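\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,paralist}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\BD}{\operatorname{BD}^*}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]

\begin{document}

\title{Maximal generic factors without ergodicity: equicontinuous factors, nilfactors, and regional proximality}
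\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A generic factor of a topological dynamical system is given by a continuous equivariant map defined on the transitive points. Keller proved that a system with a fully supported ergodic measure has a maximal equicontinuous generic factor (MEGF), whose fibres are the classes of the regional proximal relation. For arbitrary acting groups we give a necessary and sufficient condition for the MEGF to exist, and we verify it for all syndetically transitive systems. No invariant measure is needed. The description of the fibres is extended to all $E$-systems. For $\Z$-actions we prove both statements at every order $d$: a maximal $d$-step pro-nil generic factor exists exactly when the MEGF does, and in an $E$-system its fibres are the classes of the regional proximal relation of order $d$. This carries the structure theorem of Host--Kra--Maass and Shao--Ye from minimal systems to $E$-systems. Three examples mark the limits: a transitive subshift without MEGF, a syndetically transitive subshift whose MEGF is not described by regional proximality, and an ergodic system without maximal distal generic factor.
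\end{abstract}

\section{Introduction}

A transitive system with a fixed point has no non-trivial minimal factor, however much rotational structure its typical orbits display. The square-free subshift is a well known instance. Huang and Ye \cite{HY12} recovered such structure by asking that factor maps be defined and continuous only on the set $X_t$ of transitive points. The resulting factors are called \emph{generic}. Keller \cite[Theorems 2.1, 2.3 and 2.4]{Keller} proved that a system with an ergodic invariant measure of full support has a \emph{maximal equicontinuous generic factor (MEGF)}, and that two transitive points have the same image in it precisely when they are regionally proximal within $X_t$. He then computed this factor for weak model sets.

Keller's construction builds on work of McMahon \cite{McMahon} and Auslander \cite{Auslander}, and it needs an invariant measure that lives on $X_t$. Such a measure may be missing even in an $E$-system, that is, a transitive system with some invariant measure of full support \cite{Weiss}. For $E$-systems under $\Z$, Huang and Ye \cite{HY12} showed that weak mixing is equivalent to the absence of non-trivial equicontinuous generic factors. For \emph{minimal} $\Z$-systems much more is known. There the maximal equicontinuous factor is the first of a sequence of maximal pro-nilfactors, which are the quotients by the regional proximal relations of order $d=1,2,\dots$. This is due to Host, Kra and Maass \cite{HKM} in the distal case and to Shao and Ye \cite{SY} in general.

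In Section~\ref{sec:EGF} the acting group is arbitrary. We characterize the transitive systems that have a MEGF and show that they include all syndetically transitive ones, in particular all $E$-systems and all transitive systems with dense minimal points (Theorem~\ref{theo:exist}). For $E$-systems we identify the fibres with the regional proximal classes (Theorem~\ref{theo:RP}).

Section~\ref{sec:nil} contains the most substantial result. For $\Z$-actions, both the existence theorem and the description of the fibres hold for pro-nilfactors of every order (Theorem~\ref{theo:nil}). Keller's theorem for $\Z$ is the case of order one and ergodic systems, and the theorem of \cite{HKM,SY} is the case of minimal systems. The proof combines a rigidity property of orbit closures in products with nilsystems with a combinatorial statement on finite sums (Proposition~\ref{prop:sums}), which strengthens a theorem of Host and Kra \cite{HK11}.

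One would like to drop all hypotheses other than transitivity. Section~\ref{sec:examples} shows that this is impossible. The MEGF can fail to exist, even if the density of return times decays as slowly as we please (Example~\ref{ex:none}). The regional proximal description can fail for syndetically transitive subshifts (Example~\ref{ex:TE}). Finally, pro-nilsystems cannot be replaced by distal systems, even under Keller's hypothesis (Example~\ref{ex:distal}).

\section{Equicontinuous generic factors of transitive systems}\label{sec:EGF}

A \emph{system} $(X,G)$ is an action of an abstract group $G$ by homeomorphisms of a compact metrizable space $X$. For $x\in X$ and $U,V\subseteq X$ let
\[
N(x,V):=\{g\in G:gx\in V\},\qquad N(U,V):=\{g\in G:gU\cap V\ne\emptyset\}.
\]
Throughout, $(X,G)$ is topologically transitive, $X_t$ is the dense $G_\delta$-set of points with dense orbit, and $X_0$ is any non-empty invariant subset of $X_t$. The section of a set $R\subseteq X\times Y$ above $x$ is denoted by $R_x$. ``Countable'' includes finite.

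\begin{definition}
\begin{compactenum}[a)]
\item $(X,G)$ is an \emph{$E$-system} if it has an invariant Borel probability measure of full support. It is \emph{ergodic} if this measure can be chosen ergodic.
\item $(X,G)$ is \emph{syndetically transitive} if for each non-empty open $U\subseteq X$ there is a finite set $F\subseteq G$ with $G=F\,N(U,U)$.
\end{compactenum}
\end{definition}

\begin{remark}
Every $E$-system is syndetically transitive. Indeed, as $U$ has positive measure, there is a maximal finite family $(fU)_{f\in F}$ of disjoint translates. Each $gU$ meets some $fU$, and then $f^{-1}g\in N(U,U)$. Transitive systems with dense minimal points are syndetically transitive as well, because finitely many translates of $U$ cover the orbit of a minimal point of $U$. For non-amenable $G$ such systems need not have any invariant measure.
\end{remark}

\begin{definition}[see \cite{HY12,Keller}]
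A \emph{homomorphism} is a continuous equivariant map.
\begin{compactenum}[a)]
\item A \emph{generic factor} of $(X,G)$ is a homomorphism $\sigma:X_t\to Y$ into a minimal system $(Y,G)$.
\item A generic factor $\pi:X_t\to Z$ is \emph{maximal} in a class of minimal systems if $Z$ is in the class and every generic factor $\sigma:X_t\to Y$ with $Y$ in the class has the form $\sigma=\sigma'\circ\pi$ for a factor map $\sigma':Z\to Y$. For the class of minimal equicontinuous systems, $\pi$ is called the \emph{MEGF}.
\end{compactenum}
\end{definition}

\begin{remark}
Generic factors have dense image, so a maximal one is unique up to isomorphism. As in \cite{Keller}, it is required to be metrizable. This is what gives the existence problem its content, since a non-metrizable universal object can always be obtained by taking a product.
\end{remark}

Let $\widehat G$ be the set of equivalence classes of finite-dimensional irreducible unitary representations $(\rho,\cH_\rho)$ of $G$. We define the \emph{generic spectrum} and, for non-empty open $U$, a local version of it that depends only on return times:
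\begin{align*}
\Sp&:=\{\rho\in\widehat G:\text{there is a non-zero homomorphism }X_t\to\cH_\rho\},\\
\Sp_U&:=\{\rho\in\widehat G:\text{some unit vector $v$ has }\re\langle\rho(g)v,v\rangle\ge\tfrac12\text{ for all }g\in N(U,U)\}.
\end{align*}

\begin{theorem}\label{theo:exist}
Let $(X,G)$ be transitive.
\begin{compactenum}[a)]
\item The following are equivalent:
\begin{compactenum}[(i)]
\item $(X,G)$ has a MEGF.
\item $\Sp$ is countable.
\item $\Sp_U$ is countable for each non-empty open $U$.
\end{compactenum}
\item If $G=F\,N(U,U)$ with $F$ finite, then $\sum_{\rho\in\Sp_U}\dim\rho\le4|F|$. In particular, every syndetically transitive system has a MEGF.
\item Each homomorphism from $X_0$ into a distal system extends to $X_t$. So if the MEGF exists, each homomorphism from $X_0$ into a minimal equicontinuous system factors through it.
\end{compactenum}
\end{theorem}

The \emph{regional proximal relation} $Q_0$ of \cite{Keller} consists of the pairs $(x,y)\in X_0^2$ with the following property: for all neighbourhoods $U$ of $x$ and $V$ of $y$, and each neighbourhood $W$ of the diagonal in $X_0^2$, there are $x'\in U\cap X_0$, $y'\in V\cap X_0$ and $g\in G$ with $(gx',gy')\in W$.

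\begin{theorem}\label{theo:RP}
Let $(X,G)$ be syndetically transitive with MEGF $\pi$, and let $x,y\in X_0$.
\begin{compactenum}[a)]
\item If $(X,G)$ is an $E$-system, the following are equivalent:
\begin{compactenum}[(i)]
\item $\pi(x)=\pi(y)$.
\item $N(x,V)$ meets $N(V,V)$ for each open $V\ni y$.
\item $(x,y)\in Q_0$.
\end{compactenum}
\item If $G$ is amenable as a discrete group, then $\pi(x)=\pi(y)$ if and only if $N(x,V)$ meets the product set $N(V,V)N(V,V)$ for each open $V\ni y$.
\end{compactenum}
\end{theorem}

\noindent Example~\ref{ex:TE} shows that both factors are needed in b), already for $G=\Z$.

\begin{corollary}\label{coro:wm}
If $(X,G)$ is syndetically transitive with trivial MEGF, then its product with any $E$-system is transitive. An $E$-system is weakly mixing (i.e.\ $X\times X$ is transitive) if and only if its MEGF is trivial.
\end{corollary}

\noindent The last assertion was known for $G=\Z$ \cite{HY12} and for ergodic systems \cite[Theorem 2.2]{Keller}.

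\subsection{Orbit closures in products with distal systems}

The enveloping semigroup $E(Y)$ of a system $(Y,G)$ is the pointwise closure of $G$ in $Y^Y$. By a theorem of Ellis it is a group if $Y$ is distal \cite[Ch.~5]{Auslander}. For minimal $X$, part c) below is essentially \cite[Lemma 2.1]{HKM}.

\begin{lemma}\label{lemma:distal}
Let $(Y,G)$ be distal, $x\in X_t$, $z\in Y$ and $\Gamma:=\overline{G(x,z)}\subseteq X\times Y$. Let $H$ be the intersection of the closures in $E(Y)$ of the sets $N(x,U)$, where $U\ni x$ is open.
\begin{compactenum}[a)]
\item $H$ is a group and $\Gamma_x=Hz$.
\item Each point of $\Gamma\cap(X_t\times Y)$ has a dense orbit in $\Gamma$.
\item If $\Gamma_x=\{z\}$, then $\Gamma\cap(X_t\times Y)$ is the graph of a homomorphism $X_t\to Y$.
\end{compactenum}
\end{lemma}
\begin{proof}
a) Compactness gives $\Gamma_x=Hz$. Let $p,q\in H$ and let $U\ni x$ be open. For $g\in N(x,U)$ the set $g^{-1}U$ contains $x$, so $gq\in\overline{gN(x,g^{-1}U)}=\overline{N(x,U)}$. Right multiplication by $q$ is continuous, whence $pq\in\overline{N(x,U)}$. Thus $H$ is a closed semigroup. The closed semigroup $Hq$ contains an idempotent, which must be the identity of the group $E(Y)$. So $q^{-1}\in H$.

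b) The orbit closure of such a point contains some point $(x,z')$. As $z'\in Hz$, we have $z\in Hz'$, so it also contains $(x,z)$.

c) Let $x'\in X_t$. The section $\Gamma_{x'}$ is non-empty, because $x$ is transitive. Choose $g_i$ with $g_ix'\to x$. Then $g_iz'\to z$ for all $z'\in\Gamma_{x'}$, so $\Gamma_{x'}$ is a singleton by distality. A map into a compact space with closed graph is continuous.
\end{proof}

We shall also use the following estimate. If $D$ is an invariant pseudometric on $X_t$, $x\in X_t$ and $U$ is open, then
\begin{equation}\label{eq:2delta}
D(x,\cdot)\le\delta\text{ on }U\cap X_t\quad\Longrightarrow\quad D(gx,x)\le2\delta\text{ for all }g\in N(U,U).
\end{equation}
To see this, pick $x'\in X_t\cap U\cap g^{-1}U$ and use $D(gx,x)\le D(gx,gx')+D(gx',x)$.

\subsection{The existence criterion}

\begin{lemma}\label{lemma:Sp}
$\Sp=\bigcup_U\Sp_U$, where $U$ runs through the non-empty members of any base of $X$.
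\end{lemma}
\begin{proof}
Let $f:X_t\to\cH_\rho$ be a non-zero homomorphism. Its norm is continuous and invariant, hence constant, say $1$. Fix $x\in X_t$, put $v:=f(x)$, and choose a basic set $U\ni x$ with $\|f-v\|\le\frac12$ on $U\cap X_t$. By \eqref{eq:2delta}, $\|\rho(g)v-v\|\le1$ for $g\in N(U,U)$. This says that $\rho\in\Sp_U$.

Conversely, let $\rho\in\Sp_U$ with unit vector $v$, and let $x\in U\cap X_t$. Apply Lemma~\ref{lemma:distal} to the closed unit ball of $\cH_\rho$. Here $H$ is a compact group of unitary maps, contained in $\overline{\rho(N(U,U))}$. The Haar average $w:=\int_Hhv\,dh$ is fixed by $H$, and $w\ne0$ because $\re\langle w,v\rangle\ge\frac12$. Parts a) and c) of the lemma give a homomorphism that sends $x$ to $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:exist}]
a) Since $X$ has a countable base, Lemma~\ref{lemma:Sp} gives (ii)$\Leftrightarrow$(iii).

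Assume (i). Let $\pi:X_t\to Z$ be the MEGF and $m$ the invariant probability measure of $Z$. A non-zero homomorphism $f:X_t\to\cH_\rho$ is a generic factor into the minimal isometric system $\overline{f(X_t)}$. So $f=\psi\circ\pi$ for a homomorphism $\psi:Z\to\cH_\rho$. The coordinates of $\psi$ span a non-zero invariant subspace of $L^2(m)$, on which $G$ acts by the conjugate of $\rho$. For different $\rho$ these subspaces are orthogonal. As $L^2(m)$ is separable, (ii) follows.

Assume (ii). A homomorphism $X_t\to\cH_\rho$ is determined by its value at one point, so these maps form a finite-dimensional vector space. Choose a basis for each $\rho\in\Sp$. Together the basis elements define a homomorphism $\pi$ from $X_t$ into a countable product of spheres, and $Z:=\overline{\pi(X_t)}$ is a minimal equicontinuous system.

Let $\sigma:X_t\to Y$ be any equicontinuous generic factor. The Peter--Weyl theorem, applied to the action of the compact group $E(Y)$ on $C(Y)$, shows that the homomorphisms $\psi:Y\to\cH_\rho$, $\rho\in\widehat G$, separate the points of $Y$. Each $\psi\circ\sigma$ is a linear combination of basis elements, so $\psi\circ\sigma=\psi'\circ\pi$ with $\psi'$ continuous on $Z$. Every $(z,y)$ in the closure of $\{(\pi(x),\sigma(x)):x\in X_t\}$ therefore satisfies $\psi(y)=\psi'(z)$ for all $\psi$. Hence this closure is the graph of a factor map $\sigma':Z\to Y$, and $\sigma=\sigma'\circ\pi$.

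b) Let $\rho_1,\dots,\rho_n\in\Sp_U$ be distinct, with dimensions $d_i$ and unit vectors $v_i$. Let $K$ be the closure of the image of $G$ under $\rho_1\oplus\dots\oplus\rho_n$, with Haar probability measure $m$, and let $C\subseteq K$ be the closure of the image of $N(U,U)$. Then $m(C)\ge1/|F|$. By the Schur relations the functions $\sqrt{d_i}\,\langle\rho_i(\cdot)v_i,v_i\rangle$ are orthonormal on $K$. Their real parts are at least $\sqrt{d_i}/2$ on $C$. Bessel's inequality for $1_C$ gives $\frac14m(C)^2\sum_id_i\le m(C)$, so $\sum_id_i\le4|F|$.

c) Let $\sigma:X_0\to Y$ be the given map and $x\in X_0$. By continuity at $x$, Lemma~\ref{lemma:distal}c applies with $z=\sigma(x)$. The resulting homomorphism agrees with $\sigma$ on $Gx$, which is dense in $X_0$.
\end{proof}

\begin{remark}\label{rem:Z}
Let $G=\Z$ act by the powers of $T$, and regard $\Sp$ as a subset of $\T=\R/\Z$. For any fixed $x\in X_t$, Lemma~\ref{lemma:distal}c gives
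\begin{equation}\label{eq:eigen}
\theta\in\Sp\quad\Longleftrightarrow\quad n_i\theta\to0\text{ whenever }T^{n_i}x\to x.
\end{equation}
In the proof of b), unique ergodicity of the rotation on $K$ shows that $m(C)$ is at least the upper Banach density of $N(U,U)$. So the MEGF exists as soon as all sets $N(U,U)$ have positive upper Banach density.
\end{remark}

\subsection{Regional proximality and weak mixing}

The pseudometric in the next lemma is McMahon's \cite{McMahon}, see also \cite{Auslander,Keller}. In \cite{Keller} it is shown to be totally bounded by means of a measure on $X_t$. We use return times instead.

\begin{lemma}\label{lemma:McM}
Let $(X,G)$ be syndetically transitive with MEGF $\pi$, and let $x,y\in X_t$ with $\pi(x)=\pi(y)$. Let $G$ act by homeomorphisms on a compact Hausdorff space $Y$, preserving a regular Borel probability measure $\lambda$.
\begin{compactenum}[a)]
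\item $\lambda(R_x\triangle R_y)=0$ for each closed invariant set $R\subseteq X\times Y$.
\item If $V\ni y$ and $A\subseteq Y$ are open and $\lambda(A)>0$, then $gA\cap A\ne\emptyset$ for some $g\in N(x,V)$.
\end{compactenum}
\end{lemma}
\begin{proof}
a) Let $a\in X$. By compactness, an open set containing $R_a$ contains $R_b$ for all $b$ near $a$. By regularity, $\lambda(R_b\setminus R_a)\to0$ as $b\to a$. So the invariant function $a\mapsto\lambda(R_a)$ is upper semicontinuous, and hence constant on $X_t$. It follows that
\[
D(a,b):=\lambda(R_a\triangle R_b)=2\lambda(R_b\setminus R_a)
\]
is a continuous invariant pseudometric on $X_t$.

Given $\delta>0$, choose an open $U\ni x$ with $D(x,\cdot)\le\delta$ on $U\cap X_t$, and a finite $F$ with $G=F\,N(U,U)$. By \eqref{eq:2delta}, each point of $Gx$, and hence of $X_t$, is within $D$-distance $2\delta$ of $Fx$. The metric completion of $(X_t,D)$ is therefore compact. As $G$ acts on it isometrically with a dense orbit, it is an equicontinuous generic factor. Maximality of $\pi$ gives $D(x,y)=0$.

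b) Take $R:=\overline{G(\{x\}\times A)}$. Then $A\subseteq R_x$, so $A$ meets $R_y$ by a). Thus the open set $V\times A$ meets $G(\{x\}\times A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:RP}]
Fix an invariant metric on the MEGF and put $D(a,b):=\dist(\pi(a),\pi(b))$.

a) For (i)$\Rightarrow$(ii), use Lemma~\ref{lemma:McM}b with $Y=X$ and $A=V$.

Assume (ii) and let $U,V,W$ be as in the definition of $Q_0$. Shrink $V$ so that it is open and $(V\cap X_0)^2\subseteq W$. Choose $g\in N(x,V)\cap N(V,V)$, $x':=x$ and $y'\in X_0\cap V\cap g^{-1}V$. Then $(gx',gy')\in W$, which proves (iii).

Assume (iii) and take $W=\{D<\delta\}$. By invariance of $D$ there are pairs $(x',y')$ arbitrarily close to $(x,y)$ with $D(x',y')<\delta$. Hence $D(x,y)\le\delta$ for all $\delta>0$, which is (i).

b) Let $\pi(x)=\pi(y)$ and $S:=N(V,V)=S^{-1}$. A left invariant mean is an invariant regular measure on the Stone--\v Cech compactification $\beta G$. It gives positive mass to the clopen set $\overline S$, because finitely many translates of $S$ cover $G$. Lemma~\ref{lemma:McM}b yields $g\in N(x,V)$ with $gS\cap S\ne\emptyset$, that is, $g\in SS$.

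Conversely, choose $V$ with $D(y,\cdot)\le\delta$ on $V\cap X_t$, and $g\in N(x,V)\cap SS$. By \eqref{eq:2delta}, $D(gy,y)\le4\delta$. So $D(x,y)=D(gx,gy)\le5\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:wm}]
We argue as in \cite[Theorem 2.2]{Keller}. Let $Y$ be an $E$-system with fully supported invariant measure $\lambda$, let $U\times V\subseteq X\times Y$ be non-empty and open, and put $R:=\overline{G(U\times V)}$. Comparing with a point of $U\cap X_t$, Lemma~\ref{lemma:McM}a shows that the open set $V\setminus R_y$ is $\lambda$-null, hence empty, for all $y\in X_t$. So $X\times V\subseteq R$, and $R=X\times Y$ because $Y$ is transitive.

If $X\times X$ is transitive, then its transitive points lie in $X_t^2$. The continuous invariant function $D$ from the previous proof is then constant on $X_t^2$, hence zero.
\end{proof}

\section{Generic nilfactors and regional proximality of higher order}\label{sec:nil}

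From now on $G=\Z$, and the action is generated by $T$. A \emph{$d$-step nilsystem} is the translation by an element $\tau\in L$ on $L/\Lambda$, where $L$ is a nilpotent Lie group of class at most $d$ and $\Lambda$ is a discrete cocompact subgroup. A \emph{system of order $d$} is an inverse limit of a sequence of minimal $d$-step nilsystems. The systems of order $1$ are the minimal equicontinuous ones.

For $n\in\Z^k$ and $\epsilon\in\{0,1\}^k$ let $\epsilon\cdot n:=\sum_i\epsilon_in_i$. The \emph{regional proximal relation of order $d$} on $X_0$, denoted by $Q_0^{[d]}$, is defined like $Q_0$, except that the element $g$ is replaced by a vector $n\in\Z^d$ such that
\[
(T^{\epsilon\cdot n}x',T^{\epsilon\cdot n}y')\in W\quad\text{for all }\epsilon\in\{0,1\}^d\setminus\{0\}.
\]
Thus $Q_0^{[1]}=Q_0$. If $X$ is minimal and $X_0=X$, then $Q_0^{[d]}$ is the relation $\mathbf{RP}^{[d]}$ of \cite{HKM}.

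\begin{theorem}\label{theo:nil}
Let $(X,T)$ be transitive and $d\ge1$.
\begin{compactenum}[a)]
\item $(X,T)$ has a maximal generic factor $\pi_d:X_t\to Z_d$ of order $d$ if and only if it has a MEGF. In particular, $\pi_d$ exists for all syndetically transitive systems.
\item If $(X,T)$ is an $E$-system and $x,y\in X_0$, the following are equivalent:
\begin{compactenum}[(i)]
\item $\pi_d(x)=\pi_d(y)$.
\item For each open $V\ni y$ there is $n\in\Z^{d+1}$ with $T^{\epsilon\cdot n}x\in V$ for all $\epsilon\in\{0,1\}^{d+1}\setminus\{0\}$.
\item $(x,y)\in Q_0^{[d]}$.
\end{compactenum}
In particular, $Q_0^{[d]}$ is an equivalence relation.
\end{compactenum}
\end{theorem}

The main work is the implication (i)$\Rightarrow$(ii). Following \cite{HK11}, call $B\subseteq\Z$ a \emph{Nil$_d$-Bohr$_0$ set} if it contains $N(z,O)$ for a point $z$ of a $d$-step nilsystem and an open set $O\ni z$. Passing to products shows that this family is closed under finite intersections. Let $\BD$ denote upper Banach density in $\Z^k$, taken over boxes whose shortest side tends to infinity. We call $A\subseteq\Z$ \emph{$d$-large} if
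\[
\BD(A\cap B)>0\quad\text{for every Nil$_d$-Bohr$_0$ set }B.
\]
Subsection~\ref{subsec:fibres} shows that (i) makes $N(x,V)$ $d$-large. Subsection~\ref{subsec:sums} shows that $d$-large sets contain the sums required in (ii).

\subsection{Some facts about nilsystems}

\paragraph{Topological facts}
General references are \cite{Leibman} and \cite[Ch.~10, 11]{HK18}.
\begin{compactenum}[(N1)]
\item Nilsystems are distal. Finite products of $d$-step nilsystems, and orbit closures in them, are $d$-step nilsystems. For a nilsystem, minimality, unique ergodicity and ergodicity of the Haar measure are equivalent. In the minimal case $L$ can be taken to be generated by $\tau$ and its identity component $L^0$.
\item The terms $L=L_1\supseteq L_2\supseteq\dots$ of the lower central series are closed, and $\Lambda\cap L_j$ is cocompact in $L_j$.
\item Every minimal nilsystem embeds as a subsystem in a nilsystem with $L$ connected and simply connected. By Mal'cev's theory such a pair $(L,\Lambda)$ is determined by the finitely generated nilpotent group $\Lambda$. So there are only countably many such pairs up to isomorphism.
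\item A factor of a minimal $d$-step nilsystem is again one \cite[Ch.~13, Theorem 11]{HK18}.
\item In a system of order $d$, $\mathbf{RP}^{[d]}$ is the diagonal \cite[Theorem 1.2 and Section 3.3]{HKM}.
\end{compactenum}

\paragraph{Measure-theoretic facts}
Let $(\Omega,\mu,T)$ be an ergodic invertible probability preserving system. Let $T$ act diagonally on $\Omega^{[k]}:=\Omega^{\{0,1\}^k}$. All functions are real, bounded and measurable. Host and Kra \cite{HK05} define measures $\mu^{[k]}$ on $\Omega^{[k]}$ by $\mu^{[0]}=\mu$ and
\begin{equation}\label{eq:muk}
\int\Phi\otimes\Phi'\,d\mu^{[k+1]}=\int\Phi\cdot P\Phi'\,d\mu^{[k]},
\end{equation}
where $P$ is the conditional expectation on the $T$-invariant sets of $(\Omega^{[k]},\mu^{[k]})$. For a function $f$ on $\Omega$ we write $f^{[k]}:=\bigotimes_{\epsilon\in\{0,1\}^k}f$.
\begin{compactenum}[(M1)]
\item $\|f\|_{[k]}:=(\int f^{[k]}d\mu^{[k]})^{1/2^k}$ is a seminorm for $k\ge1$. One has $|\int f\,d\mu|\le\|f\|_{[k]}\le\|f\|_\infty$ and $|\int\bigotimes_\epsilon f_\epsilon\,d\mu^{[k]}|\le\prod_\epsilon\|f_\epsilon\|_{[k]}$ \cite[Lemma 3.9]{HK05}.
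\item There is a factor $\mathcal Z_k$ which is an inverse limit of ergodic $k$-step nilsystems and satisfies $\|f-\mathbb E(f|\mathcal Z_k)\|_{[k+1]}=0$ for all $f$ \cite[Lemma 4.3 and Theorem 10.1]{HK05}.
\item The averages of $n\mapsto\int\prod_\epsilon f_\epsilon\circ T^{\epsilon\cdot n}d\mu$ over boxes in $\Z^k$ converge to $\int\bigotimes_\epsilon f_\epsilon\,d\mu^{[k]}$ as the shortest side tends to infinity \cite[Theorem 13.1]{HK05}.
\item Let $\Omega=L/\Lambda$ be a minimal nilsystem with $L=\langle L^0,\tau\rangle$ and Haar measure $\mu$. Let $L^{[k]}\subseteq L^{\{0,1\}^k}$ be generated by the elements that equal some $g\in L$ on a facet of the cube and the identity elsewhere. This is a closed subgroup. The diagonal of $\Omega^{[k]}$ lies in a single compact $L^{[k]}$-orbit, and $\mu^{[k]}$ is the $L^{[k]}$-invariant probability measure on that orbit \cite[Ch.~12]{HK18}.
\end{compactenum}

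\subsection{Existence of maximal generic nilfactors}

\begin{proof}[Proof of Theorem~\ref{theo:nil}a]
If $\pi_d$ exists, then every $\theta\in\Sp$ has a continuous eigenfunction of modulus one on $Z_d$. These eigenfunctions are orthogonal for any invariant measure. So $\Sp$ is countable and the MEGF exists.

Now let $\Sp$ be countable, and fix $x\in X_t$. We claim that, up to isomorphism, only countably many generic factors are nilsystems. By (N3), and after a translation, such a factor is given by a homomorphism $X_t\to(L/\Lambda,\tau)$ with $x\mapsto\Lambda$, where $L$ is connected and simply connected. This homomorphism is determined by $(L,\Lambda,\tau)$. So it suffices to fix $(L,\Lambda)$ and to show that the set $\mathcal T$ of those $\tau$ for which it exists is countable.

Let $\tau,u\tau\in\mathcal T$ with $u\in L_j$. The torus $K_j:=L_j/L_{j+1}(\Lambda\cap L_j)$ acts freely on $L/L_{j+1}\Lambda$ and commutes with $L$. Let $p$ be the base point of this space and $\bar u$ the class of $u$ in $K_j$. If $T^{n_i}x\to x$, then both $\tau^{n_i}p$ and $(u\tau)^{n_i}p=\bar u^{n_i}\tau^{n_i}p$ tend to $p$. By freeness and compactness, $\bar u^{n_i}$ tends to the identity. By \eqref{eq:eigen} all coordinates of $\bar u\in K_j\cong\T^r$ lie in $\Sp$.

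As $\Sp$ and $\Lambda$ are countable, the part of $\mathcal T$ in one coset of $L_j$ meets only countably many cosets of $L_{j+1}$. The lower central series terminates, so $\mathcal T$ is countable. This proves the claim.

List the generic factors that are $d$-step nilsystems as $\sigma_1,\sigma_2,\dots$, and put $\pi_d:=(\sigma_1,\sigma_2,\dots)$ and $Z_d:=\overline{\pi_d(X_t)}$. By (N1) the projections of $Z_d$ to finitely many coordinates are minimal $d$-step nilsystems, so $Z_d$ has order $d$. If $\sigma:X_t\to\varprojlim Y_i$ is any generic factor of order $d$, then each of its components $X_t\to Y_i$ factors continuously through $Z_d$. Hence so does $\sigma$.
\end{proof}

\subsection{Orbit closures in products with nilsystems}\label{subsec:fibres}

Let $(Z=L/\Lambda,\tau)$ be a minimal nilsystem with $L=\langle L^0,\tau\rangle$. A \emph{central circle} is a one-parameter subgroup $K=(k_s)_{s\in\R}$ of the centre of $L$ such that $\{s:k_s\in\Lambda\}=\Z$. It induces a free action of $\T$ on $Z$. The sets $K=k_{[0,1]}k_\Z$ and $K\Lambda=k_{[0,1]}\Lambda$ are closed. So $Z/K$ is a minimal nilsystem with group $L/K$, and its dimension is $\dim Z-1$.

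Central circles exist whenever $\dim Z>0$. Indeed, let $j$ be maximal with $\dim L_j>0$. Commutators with the connected group $L_j^0$ lie in the discrete group $L_{j+1}$, so $L_j^0$ is central. By (N2), $L_j^0/(\Lambda\cap L_j^0)$ is a non-trivial torus, and we lift one of its circle subgroups.

The next lemma needs only transitivity of $X$. Its first case uses the shearing of nearby orbits into a central direction. This idea is familiar from Ratner's work on unipotent flows, and a related commutator argument is used in \cite{HKM16} to study recurrence in nilsystems.

\begin{lemma}\label{lemma:rigid}
Let $x\in X_t$ and $z\in Z$, and let $\Gamma$ be the orbit closure of $(x,z)$. If $C:=\Gamma_x$ is infinite, then $\Gamma$ is invariant under some central circle, acting on the second coordinate.
\end{lemma}
\begin{proof}
All points of $\{x\}\times C$ have orbit closure $\Gamma$, by Lemma~\ref{lemma:distal}b. Therefore
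\begin{equation}\label{eq:star}
\text{if $k\in L$ commutes with $\tau$ and $kC\cap C\ne\emptyset$, then $k\Gamma=\Gamma$.}
\end{equation}
We use induction on $\dim Z$. In dimension zero $C$ cannot be infinite. In positive dimension choose a central circle $K$, given by $k_s=\exp(sw)$. We may assume that $K$ does not preserve $\Gamma$, so that the stabilizer of $\Gamma$ in $\T$ is finite. By \eqref{eq:star}, $C$ meets each $K$-orbit in a finite set. Hence the image of $C$ in $Z/K$ is infinite.

By induction, the image of $\Gamma$ in $X\times Z/K$ is invariant under a central circle of $L/K$. Lift this circle to $u_t=\exp(tv)\in L$. Then $v$ and $w$ are linearly independent. Adding a multiple of $w$ to $v$, we arrange that $u_1\in\Lambda$. Centrality modulo $K$ means that $\Ad(g)v=v+\beta(g)w$ for a continuous homomorphism $\beta:L\to\R$. Thus
\begin{equation}\label{eq:shear}
gu_tg^{-1}=k_{\beta(g)t}\,u_t\qquad(g\in L,\ t\in\R).
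\end{equation}
By the invariance modulo $K$, for each $t$ there is $r(t)\in[0,1]$ with $k_{r(t)}u_tz\in C$.

\emph{Case 1: $\beta(\tau)\ne0$.} Since $C$ is infinite, $N(x,U)$ is infinite for all open $U\ni x$. So there are non-zero $n_i$ with $|n_i|\to\infty$ and $T^{n_i}x\to x$. Fix $s\in\R$ and put $t_i:=s/(n_i\beta(\tau))$, so that $t_i\to0$. Along a subsequence, $r(t_i)\to r$ and $\tau^{n_i}z\to c\in C$. As $C$ is closed, $k_rz\in C$. By \eqref{eq:shear},
\[
\tau^{n_i}k_{r(t_i)}u_{t_i}z=k_{r(t_i)+s}\,u_{t_i}\tau^{n_i}z\longrightarrow k_{r+s}c,
\]
so $k_{r+s}c\in C$ as well. By \eqref{eq:star} both $k_r$ and $k_{r+s}$ preserve $\Gamma$, and hence $k_s$ does. Since $s$ was arbitrary, this contradicts our assumption on $K$.

\emph{Case 2: $\beta(\tau)=0$.} Now $u_1$ commutes with $\tau$ and fixes the point $\Lambda\in Z$. By minimality it acts trivially on $Z$. Its conjugates $k_{\beta(g)}u_1$ then act trivially too, which forces $\beta(L)\subseteq\Z$. So $\beta$ vanishes on $L^0$, and hence on $L$. Thus all elements $k_su_t$ are central, and they induce an action of $\T^2$ on $Z$.

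By \eqref{eq:star}, the stabilizer of $\Gamma$ in $\T^2$ contains $(r(t),t)$ for every $t$. Being closed and infinite, it contains a circle $\{(at,bt):t\in\T\}$ with $(a,b)\in\Z^2\setminus\{0\}$. The one-parameter group $t\mapsto\exp(t(aw+bv))$ is non-trivial and central, and its value at $t=1$ lies in $\Lambda$. After rescaling it is the required central circle.
\end{proof}

\begin{proposition}\label{prop:fibres}
Suppose that $\pi_d$ exists, and let $x,y\in X_t$ with $\pi_d(x)=\pi_d(y)$.
\begin{compactenum}[a)]
\item For each point $z$ of a $d$-step nilsystem $Z$, the orbit closure $\Gamma$ of $(x,z)$ contains $(y,z)$.
\item If $(X,T)$ is an $E$-system, then $N(x,V)$ is $d$-large for each open $V\ni y$.
\end{compactenum}
\end{proposition}
\begin{proof}
a) By (N1) we may take $Z$ minimal. We use induction on $\dim Z$. If $C:=\Gamma_x$ is infinite, then by Lemma~\ref{lemma:rigid} there is a central circle $K$ such that $\Gamma$ is the full preimage of its image in $X\times Z/K$. The assertion then follows from the one for $Z/K$.

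Otherwise $C=\{c_1,\dots,c_l\}$ is finite, as it always is in dimension zero. The orbit closure of $(c_1,\dots,c_l)$ in $Z^l$ is a minimal $d$-step nilsystem, and by distality each of its points has $l$ distinct coordinates. Forgetting the order of the coordinates gives a system $Y$ of $l$-element subsets of $Z$, with the Hausdorff metric. By (N4), $Y$ is a minimal $d$-step nilsystem.

If $T^{n_i}x\to x$, then any limit point of $\tau^{n_i}C$ is an $l$-element subset of $\Gamma_x=C$, so it equals $C$. Lemma~\ref{lemma:distal}c gives a generic factor $\sigma:X_t\to Y$ with $\sigma(x)=C$. By maximality of $\pi_d$ we also have $\sigma(y)=C$. Now choose $m_i$ with $T^{m_i}x\to y$. Then $\tau^{m_i}C=\sigma(T^{m_i}x)\to C$, so $\{y\}\times C\subseteq\Gamma$. As $z\in C$, this proves a).

b) Let $O$ be an open neighbourhood of a point $z$ of a $d$-step nilsystem $Z$, and let $\Gamma$ be as above. By a), $V\times O$ meets $\Gamma$. By Lemma~\ref{lemma:distal}b, the translates of $V\times O$ cover the compact set $\{x\}\times\Gamma_x$. So there are a finite set $F\subseteq\Z$ and an open set $U\ni x$ such that
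\[
\Gamma\cap(U\times Z)\subseteq\bigcup_{j\in F}T^jV\times\tau^jO .
\]
Consequently $N(x,U)\subseteq F+\bigl(N(x,V)\cap N(z,O)\bigr)$, and it suffices to show that $\BD(N(x,U))>0$.

Let $\lambda$ be an invariant measure of full support. For each $J$, some point visits $U$ at least $J\lambda(U)$ times during $[0,J)$. The set of such points is open, so it meets the orbit of $x$. Hence $\BD(N(x,U))\ge\lambda(U)>0$.
\end{proof}

\subsection{Finite sums in $d$-large sets}\label{subsec:sums}

For $A\subseteq\Z$ let
\[
\Sigma_k(A):=\{n\in\Z^k:\epsilon\cdot n\in A\text{ for all }\epsilon\in\{0,1\}^k\setminus\{0\}\}.
\]

\begin{proposition}\label{prop:sums}
If $A$ is $d$-large, then $\BD(\Sigma_{d+1}(A))>0$.
\end{proposition}

\begin{remark}
So a set that meets every set of finite sums of $d+1$ integers contains a Nil$_d$-Bohr$_0$ set, up to a set of Banach density zero. For $d=1$ this follows from F\o lner's theorem on difference sets \cite{Folner}. For general $d$, Host and Kra \cite[Theorem 2.6]{HK11} proved, also by means of cubic measures on nilsystems, that such a set contains a Nil$_d$-Bohr$_0$ set along long subintervals of any prescribed sequence of long intervals. Their nil-Bohr set depends on that sequence. We need a single one, because different open subsets of an $E$-system may be charged by different ergodic measures.
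\end{remark}

Fix $k\ge1$ and an ergodic system $(\Omega,\mu,T)$. Call a subset of $\Z^k$ \emph{null} if its upper Banach density is zero. Let $\mathcal A$ be the uniformly closed algebra of functions on $\Omega^{[k]}$ generated by the tensor products $\bigotimes_\epsilon f_\epsilon$. For $\Phi\in\mathcal A$ and $n\in\Z^k$ put
\[
c_n(\Phi):=\int\Phi\bigl((T^{\epsilon\cdot n}\omega)_\epsilon\bigr)\,d\mu(\omega).
\]

\begin{lemma}\label{lemma:null}
If $\Phi\in\mathcal A$ and $P\Phi=0$, then $\{n:|c_n(\Phi)|>\eta\}$ is null for each $\eta>0$.
\end{lemma}
\begin{proof}
Let $\Phi_J:=\frac1J\sum_{j=0}^{J-1}\Phi\circ T^j$. As $c_n$ is integration against a $T$-invariant probability measure, $c_n(\Phi)^2=c_n(\Phi_J)^2\le c_n(\Phi_J^2)$. By (M3) and uniform approximation, the averages of $c_n(\Phi_J^2)$ over large boxes tend to $\int\Phi_J^2\,d\mu^{[k]}$. By the mean ergodic theorem this integral tends to $0$ as $J\to\infty$.
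\end{proof}

\begin{lemma}\label{lemma:nilcube}
Let $\Omega=L/\Lambda$ be a minimal nilsystem with Haar measure $\mu$. Let $z\in\Omega$ and $\eta>0$, and let $h:\Omega\to[0,1]$ be continuous. There is an open set $O\ni z$ such that
\[
c_n(h^{[k]})\ge\Bigl(\int h\,d\mu\Bigr)^{2^k}-2\eta\qquad\text{for all $n\in\Sigma_k(N(z,O))$ outside a null set.}
\]
\end{lemma}
\begin{proof}
Let $M$ be the orbit from (M4), which is the support of $\mu^{[k]}$, and let $\Psi:=Ph^{[k]}$.

We first show that $\Psi$ has a continuous version on $M$. If $g\in L^{[k]}$, then $(g,g)\in L^{[k+1]}$, as one sees on the generators. By (M4) and \eqref{eq:muk}, $P$ therefore commutes with the action of $L^{[k]}$. Hence
\[
\|\Psi\circ g-\Psi\|_{L^\infty(\mu^{[k]})}\le\sup|h^{[k]}\circ g-h^{[k]}|\longrightarrow0\qquad\text{as }g\to e .
\]
For a compactly supported continuous probability density $\vartheta$ on $L^{[k]}$, the function $\int\vartheta(g)\,\Psi\circ g\,dg$ is continuous on the homogeneous space $M$. As the support of $\vartheta$ shrinks to $e$, these functions converge to $\Psi$ in $L^\infty$, so they converge uniformly on $M$. We take their limit as $\Psi$. It is $T$-invariant everywhere on $M$. Extended continuously to $\Omega^{[k]}$, it belongs to $\mathcal A$ by the Stone--Weierstrass theorem.

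Next we estimate $\Psi(z,\dots,z)$. Let $u\ge0$ be continuous with $\int u\,d\mu>0$. The mean ergodic theorem, convexity of $\|\cdot\|_{[k]}^{2^k}$ and unique ergodicity give, in this order,
\begin{align*}
\int u^{[k]}\Psi\,d\mu^{[k]}
&=\lim_{J\to\infty}\frac1J\sum_{j=0}^{J-1}\|u\cdot(h\circ T^j)\|_{[k]}^{2^k}\\
&\ge\lim_{J\to\infty}\Bigl\|u\cdot\frac1J\sum_{j=0}^{J-1}h\circ T^j\Bigr\|_{[k]}^{2^k}
=\Bigl(\int h\,d\mu\Bigr)^{2^k}\int u^{[k]}d\mu^{[k]}.
\end{align*}
The last integral is positive by (M1). Letting the support of $u$ shrink to $z$, we get $\Psi(z,\dots,z)\ge(\int h\,d\mu)^{2^k}$.

Choose $O\ni z$ such that $\Psi\ge(\int h\,d\mu)^{2^k}-\eta$ on $O^{\{0,1\}^k}$. For fixed $n$, all points $(T^{\epsilon\cdot n}\omega)_\epsilon$ lie in $M$. So the integrand that defines $c_n(\Psi)$ is continuous and $T$-invariant, hence constant. Evaluating it at $z$ gives $c_n(\Psi)\ge(\int h\,d\mu)^{2^k}-\eta$ for $n\in\Sigma_k(N(z,O))$. It remains to apply Lemma~\ref{lemma:null} to $h^{[k]}-\Psi$.
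\end{proof}

The lower bound in Lemma~\ref{lemma:nilcube} does not depend on the nilsystem. This allows us to pass to general ergodic systems.

\begin{lemma}\label{lemma:cube}
Let $(\Omega,\mu,T)$ be ergodic and $\mu(V)>0$. There is a Nil$_k$-Bohr$_0$ set $B$ such that
\[
\mu\Bigl(\bigcap_{\epsilon\in\{0,1\}^k}T^{-\epsilon\cdot n}V\Bigr)\ge\tfrac12\mu(V)^{2^k}\qquad\text{for all $n\in\Sigma_k(B)$ outside a null set.}
\]
\end{lemma}
\begin{proof}
Let $f:=1_V$, $\tilde f:=\mathbb E(f|\mathcal Z_k)$ and $\Phi:=f^{[k]}-\tilde f^{[k]}$. By telescoping, $\Phi$ is a sum of tensor products each of which has a factor $f-\tilde f$. So \eqref{eq:muk}, (M1) and (M2) give $\|P\Phi\|_2^2=\int\Phi\otimes\Phi\,d\mu^{[k+1]}=0$.

Let $\eta>0$. By (M2) there are a measure-theoretic factor map $p$ onto an ergodic $k$-step nilsystem and a continuous function $h$ on it, with values in $[0,1]$, such that $\|\tilde f-h\circ p\|_1<\eta$. Then $|c_n(\tilde f^{[k]})-c_n(h^{[k]})|\le2^k\eta$ for all $n$, and $(\int h)^{2^k}\ge\mu(V)^{2^k}-2^k\eta$. Take $B=N(z,O)$ from Lemma~\ref{lemma:nilcube}. Together with Lemma~\ref{lemma:null} for $\Phi$, this gives
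\[
c_n(f^{[k]})\ge c_n(h^{[k]})-(2^k+1)\eta\ge\mu(V)^{2^k}-(2^{k+1}+3)\eta
\]
for all $n\in\Sigma_k(B)$ outside a null set. Choose $\eta$ small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sums}]
We prove by induction on $k\le d+1$ that $\BD(\Sigma_k(A))>0$ for \emph{all} $d$-large sets $A$. For $k=1$ this is clear, since $\Sigma_1(A)=A$.

Assume it for some $k\le d$, and let $A$ be $d$-large. Let $\Omega\subseteq\{0,1\}^\Z$ be the shift orbit closure of $1_A$, and $V:=\{\omega\in\Omega:\omega_0=1\}$. As $\BD(A)>0$, Furstenberg's correspondence principle gives an ergodic measure $\mu$ on $\Omega$ with $\mu(V)>0$. Let $\delta:=\frac12\mu(V)^{2^k}$ and take $B$ from Lemma~\ref{lemma:cube}. Since $k\le d$, the set $A\cap B$ is again $d$-large. So by the induction hypothesis and Lemma~\ref{lemma:cube},
\[
S:=\Bigl\{n\in\Sigma_k(A\cap B):\mu\Bigl(\bigcap_\epsilon T^{-\epsilon\cdot n}V\Bigr)\ge\delta\Bigr\}
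\]
has positive upper Banach density.

Let $I\subseteq\Z^k$ be a box and $J\in\N$. The function
\[
\omega\longmapsto\sum_{n\in S\cap I}\ \sum_{m=0}^{J-1}\ \prod_{\epsilon\in\{0,1\}^k}\omega_{m+\epsilon\cdot n}
\]
has integral at least $\delta J|S\cap I|$. It depends on finitely many coordinates, so it is at least that large at some shift $T^a1_A$. If $n\in\Sigma_k(A)$ and $a+m+\epsilon\cdot n\in A$ for all $\epsilon\in\{0,1\}^k$, then $(n,a+m)\in\Sigma_{k+1}(A)$. Hence the box $I\times[a,a+J)$ contains at least $\delta J|S\cap I|$ points of $\Sigma_{k+1}(A)$. It follows that $\BD(\Sigma_{k+1}(A))\ge\delta\,\BD(S)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:nil}b]
The implication (i)$\Rightarrow$(ii) follows from Propositions~\ref{prop:fibres}b and~\ref{prop:sums}, applied to $A=N(x,V)$.

Assume (ii), and let $U,V,W$ be as in the definition of $Q_0^{[d]}$. Shrink $V$ so that it is open and $(V\cap X_0)^2\subseteq W$, and take $n\in\Z^{d+1}$ from (ii). Then $x':=x$, $y':=T^{n_{d+1}}x$ and the vector $(n_1,\dots,n_d)$ have the required properties. This proves (iii).

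Assume (iii). Use $W=\{(a,b)\in X_0^2:\dist(\pi_d(a),\pi_d(b))<\delta\}$ for all $\delta>0$. Since $\pi_d$ is continuous at $x$ and $y$, the pair $(\pi_d(x),\pi_d(y))$ belongs to $\mathbf{RP}^{[d]}$ in $Z_d$. Now (N5) gives (i).
\end{proof}

\section{Three counterexamples}\label{sec:examples}

\subsection{Subshifts generated by finite sums}

Let $c_0,c_1,\dots$ be positive integers with $c_{k+1}\ge2c_k$, where the inequality is strict infinitely often. Put $s_k:=\sum_{i<k}c_i$. Then $\gamma_k:=c_k-s_k$ is positive and non-decreasing, and it tends to infinity. Let $A_j$ be the set of sums of distinct $c_k$ with $k\ge j$, including the empty sum, and let $A:=A_0$. Let $X\subseteq\{0,1\}^\Z$ be the orbit closure of $x:=1_A$ under the left shift $T$.

An element of $A$ with smallest summand $c_k$ has distance $\gamma_k$ from its predecessor in $A$. This has two consequences. If $n\in A_j$, then $T^nx$ and $x$ agree on $(-\gamma_j,c_j)$. If $T^nx$ and $x$ agree on $[-\gamma_j,0]$, then $n\in A_j$. So $T^{n_i}x\to x$ if and only if $(n_i)$ lies eventually in each $A_j$. Writing $\|\cdot\|$ for the distance to the nearest integer, we obtain from \eqref{eq:eigen} that
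\begin{equation}\label{eq:ck}
\sum_k\|c_k\theta\|<\infty\quad\Longrightarrow\quad\theta\in\Sp\quad\Longrightarrow\quad\|c_k\theta\|\to0 .
\end{equation}
Moreover, for each non-empty open $U$ the set $N(x,U)$ contains a translate of some $A_j$, and then
\begin{equation}\label{eq:NUU}
A_j-A_j\subseteq N(U,U).
\end{equation}

The first example uses a mechanism known to produce uncountable eigenvalue groups in non-singular ergodic theory, see \cite{HMP}. It shows that positive density in Remark~\ref{rem:Z} cannot be relaxed to any prescribed rate of decay.

\begin{example}\label{ex:none}
\emph{For every positive sequence $\delta_n\to0$ there is a transitive subshift without MEGF such that, for each non-empty open $U$, one has $|N(U,U)\cap[0,n]|\ge\delta_nn$ for all large $n$.}

Choose integers $b_1\ge2$ and $b_{j+1}>b_j+j+1$ so large that $\delta_n\le4^{-j^2}$ for $n\ge2^{b_j-j}$. Let $E$ be the set of non-negative integers outside $\bigcup_{j\ge1}[b_j-j,b_j)$, and let $(c_k)$ list the numbers $2^e$, $e\in E$, in increasing order. For any set $J$ of positive integers, $\theta:=\sum_{j\in J}2^{-b_j}$ satisfies
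\[
\sum_{e\in E}\|2^e\theta\|\le\sum_{j\ge1}\ \sum_{0\le e<b_j-j}2^{e-b_j}\le\sum_{j\ge1}2^{-j}<\infty .
\]
By \eqref{eq:ck}, $\Sp$ is uncountable. So there is no MEGF, and no maximal generic factor of any order $d$.

If $2^{b_j-j}\le n<2^{b_{j+1}-j-1}$, then at most $j^2$ integers in $[0,\log_2n]$ are missing from $E$. Hence $|A\cap[0,n]|\ge2^{-j^2-1}n\ge2^{j^2-1}\delta_nn$. For each fixed $i$ we have $|A_i\cap[0,n]|\ge2^{-i}|A\cap[0,n]|$, so the bound on return times follows from \eqref{eq:NUU}.
\end{example}

Systems that are not weakly mixing although their products with all minimal systems are transitive were found in \cite{AG,HY02}. The point of the second example is that this happens within the syndetically transitive class.

\begin{example}\label{ex:TE}
\emph{There is a syndetically transitive subshift with trivial MEGF which is not weakly mixing and in which $Q_0\ne X_0^2$ for $X_0=X_t$.}

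Let $c_0:=2$ and $c_{k+1}:=3c_k+(-1)^k$, which gives $2,7,20,61,\dots$. If $\|c_k\theta\|\to0$, then $\|\theta\|=\|(c_{k+1}-3c_k)\theta\|\to0$. So $\Sp=\{0\}$ by \eqref{eq:ck}, and the MEGF is trivial.

By induction, $c_k-2s_k$ equals $2$ for even $k$ and $3$ for odd $k$. The set
\[
D_k:=\Bigl\{\sum_{i<k}a_ic_i:a_i\in\{-1,0,1\}\Bigr\}
\]
has extreme points $\pm s_k$, and $D_{k+1}$ consists of the three blocks $D_k-c_k$, $D_k$ and $D_k+c_k$, separated by gaps $c_k-2s_k$. So consecutive elements of $A-A=\bigcup_kD_k$ differ by $2$ or $3$. As $A-A=D_j+(A_j-A_j)$, finitely many translates of $A_j-A_j$ cover $\Z$. By \eqref{eq:NUU}, the system is syndetically transitive.

Let $V:=\{\omega\in X:\omega_0=1\}$. Then $N(V,V)=A-A$ contains no two consecutive integers. So the open invariant set $W:=\bigcup_nT^nV\times T^nV$ is disjoint from $V\times TV$, and $X\times X$ is not transitive. Since $W$ contains the diagonal of $X_t^2$ and $(x,Tx)\in V\times TV$, we have $(x,Tx)\notin Q_0$. Also $N(Tx,V)=A-1$ misses $N(V,V)$. Thus Theorem~\ref{theo:RP}a and the second half of Corollary~\ref{coro:wm} do not extend to syndetically transitive systems.
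\end{example}

\subsection{Distal generic factors}

The last example is built on a cocycle of the type introduced by Furstenberg \cite{Furstenberg}.

\begin{example}\label{ex:distal}
\emph{There is an ergodic system without a maximal distal generic factor.}

Let $\alpha$ be irrational, and choose positive integers $n_k$ with $n_{k+1}\ge3n_k$ and $\|n_k\alpha\|\le2^{-k}$. Put
\[
h(\xi):=\sum_{k\ge1}k^{-1}\cos(2\pi n_k\xi)\in L^2(\T).
\]
The integral of $h$ against the probability density $\prod_{k\le l}(1+\cos2\pi n_k\xi)$ is $\frac12\sum_{k\le l}k^{-1}$, so $h\notin L^\infty$. The series for $h(\cdot+\alpha)-h$ converges uniformly to a continuous function $\varphi\ne0$.

Define $T(\xi,u):=(\xi+\alpha,u+\varphi(\xi))$ on $\T\times[-\infty,\infty]$. Lebesgue measure, lifted to the graph of $h$, is $T$-invariant and ergodic. Let $X$ be its support. Then $X_t\subseteq\T\times\R$. Along a dense orbit the coordinate $u$ is unbounded and moves in steps of size at most $\|\varphi\|_\infty$.

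For $s\in\R$, the map $(\xi,u)\mapsto(\xi,su\bmod1)$ is a homomorphism from $X_t$ into the distal skew product on $\T^2$ with cocycle $s\varphi$. The closure of its image is transitive and distal, hence minimal. Suppose that $\pi:X_t\to Z$ were a maximal distal generic factor. Then $e^{2\pi isu}=f_s(\pi(\xi,u))$ for some $f_s\in C(Z)$.

For $0\le s<s'\le1/(2\|\varphi\|_\infty)$, the values of $(s'-s)u$ along a dense orbit are unbounded and move in steps of size at most $\frac12$. So they enter $[\frac14,\frac34]+\Z$, which gives $\|f_s-f_{s'}\|_\infty\ge\sqrt2$. This contradicts the separability of $C(Z)$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AG} E.~Akin and E.~Glasner. Residual properties and almost equicontinuity. \emph{J. Anal. Math.} 84 (2001), 243--286.

\bibitem{Auslander} J.~Auslander. \emph{Minimal Flows and Their Extensions}. North-Holland Math. Stud. 153, 1988.

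\bibitem{Folner} E.~F\o lner. Note on a generalization of a theorem of Bogolio\`uboff. \emph{Math. Scand.} 2 (1954), 224--226.

\bibitem{Furstenberg} H.~Furstenberg. Strict ergodicity and transformation of the torus. \emph{Amer. J. Math.} 83 (1961), 573--601.

\bibitem{HK05} B.~Host and B.~Kra. Nonconventional ergodic averages and nilmanifolds. \emph{Ann. of Math.} 161 (2005), 397--488.

\bibitem{HK11} B.~Host and B.~Kra. Nil-Bohr sets of integers. \emph{Ergodic Theory Dynam. Systems} 31 (2011), 113--142. arXiv:0903.1642.

\bibitem{HK18} B.~Host and B.~Kra. \emph{Nilpotent Structures in Ergodic Theory}. Math. Surveys Monogr. 236, Amer. Math. Soc., 2018.

\bibitem{HKM} B.~Host, B.~Kra and A.~Maass. Nilsequences and a structure theorem for topological dynamical systems. \emph{Adv. Math.} 224 (2010), 103--129. Numbering as in arXiv:0905.3098.

\bibitem{HKM16} B.~Host, B.~Kra and A.~Maass. Variations on topological recurrence. \emph{Monatsh. Math.} 179 (2016), 57--89.

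\bibitem{HMP} B.~Host, J.-F.~M\'ela and F.~Parreau. Non singular transformations and spectral analysis of measures. \emph{Bull. Soc. Math. France} 119 (1991), 33--90.

\bibitem{HY02} W.~Huang and X.~Ye. An explicit scattering, non-weakly mixing example and weak disjointness. \emph{Nonlinearity} 15 (2002), 849--862.

\bibitem{HY12} W.~Huang and X.~Ye. Generic eigenvalues, generic factors and weak disjointness. In \emph{Dynamical Systems and Group Actions}, Contemp. Math. 567 (2012), 119--142.

\bibitem{Keller} G.~Keller. Maximal equicontinuous generic factors, weak model sets, and centralizers of some $\mathcal B$-free subshifts. arXiv:1610.03998.

\bibitem{Leibman} A.~Leibman. Pointwise convergence of ergodic averages for polynomial sequences of translations on a nilmanifold. \emph{Ergodic Theory Dynam. Systems} 25 (2005), 201--213.

\bibitem{McMahon} D.~C.~McMahon. Relativized weak disjointness and relatively invariant measures. \emph{Trans. Amer. Math. Soc.} 236 (1978), 225--237.

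\bibitem{SY} S.~Shao and X.~Ye. Regionally proximal relation of order $d$ is an equivalence one for minimal systems and a combinatorial consequence. \emph{Adv. Math.} 231 (2012), 1786--1817.

\bibitem{Weiss} B.~Weiss. Topological transitivity and ergodic measures. \emph{Math. Systems Theory} 5 (1971), 71--75.

\end{thebibliography}

\end{document}
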